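\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\allowdisplaybreaks

\newcommand{\ep}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ii}{{\rm i}}
\newcommand{\be}{{\bf e}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}{\bf Definition}

\begin{document}

\title{\sc Sharp operator-norm homogenisation estimates for elliptic problems with a general periodic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the norm-resolvent homogenisation of scalar elliptic problems in $L^2(\R^d,d\mu^\ep)$, where $\mu^\ep$ is a rescaled periodic Borel measure. The Poincar\'e inequality for periodic functions alone is shown to give a one-sided $O(\ep^2)$ estimate in harmonic coordinates. No compactness, connectedness in $\R^d$ or non-degeneracy is assumed. The constant is optimal up to a factor of five for every medium, and exact for the Laplacian. In Euclidean coordinates we find the exact leading term of the $O(\ep)$ error. Conversely, unless the measure splits into finitely many decoupled parts satisfying the Poincar\'e inequality, no locally compact operator approximates the resolvent better than zero does.
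\end{abstract}

\section{Introduction}

The aim of this paper is to decide for which periodic measures a scalar elliptic operator can be homogenised in the norm-resolvent sense, and with what accuracy. For the Lebesgue measure, an estimate of order $O(\ep)$ was proved in \cite{BS04}, and one of order $O(\ep^2)$, with a corrector, in \cite{BS06}. The survey \cite{ZP_survey} covers perforated domains as well. Degenerate weights were treated in \cite{ZP08} and, with both orders of accuracy, in \cite{CPP}.

The work closest to ours is that of Cherednichenko and D'Onofrio \cite{CD}. In the framework of \cite{Zhikov2000}, \cite{ZP_Bloch}, they obtain an $O(\ep)$ estimate for Borel measures that satisfy a Poincar\'e inequality for quasiperiodic functions, uniformly in the quasimomentum (see (\ref{uniform}) below). Hypotheses on all quasimomenta are also made in their study \cite{CD_Maxwell} of the Maxwell system, and in the abstract scheme of \cite{CKS}. We strengthen the main theorem of \cite{CD} in three ways.

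\begin{enumerate}
\item We require the Poincar\'e inequality for periodic functions only. The structure may then have infinitely many components in $\R^d$, and the homogenised matrix may be degenerate. We identify the homogenised operator and prove an $O(\ep^2)$ estimate with a nearly optimal constant, as well as the exact asymptotics of the error without a corrector (Theorem \ref{main}, Corollary \ref{whole}).
\item We show that the hypothesis is the right one. For an arbitrary periodic measure, either the problem splits into finitely many problems of the above kind, or every locally compact approximation has error at least one for every $\ep$ (Theorem \ref{alternative}).
\item We characterise the measures for which the particular approximation of \cite{CD} converges, both in norm and for each fixed right-hand side of the cell equation. The latter convergence needs no Poincar\'e inequality and can be arbitrarily slow (Theorem \ref{constants}).
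\end{enumerate}
The place of compactness is taken by a sharp inequality: the second Floquet band always lies above one quarter of the periodic spectral gap (Theorem \ref{quarter}). Harmonic coordinates are a classical tool \cite{Kozlov}, and composing a macroscopic function with them is a known way of building Galerkin spaces \cite{AB}.

Let $Q:=[0,1)^d$, let $\mu$ be a $\Z^d$-periodic Borel measure on $\R^d$ with $\mu(Q)=1$, and put $\mu^\ep:=\ep^d\mu(\ep^{-1}\,\cdot\,)$. Let $A$ be a periodic, $\mu$-measurable, real symmetric matrix function with $\Lambda^{-1}I\le A\le\Lambda I$. The space $H^1(\R^d,d\mu^\ep)$ consists of the $L^2(d\mu^\ep)$-limits $(u,\nabla u)$ of pairs $(\phi,\nabla\phi)$, $\phi\in C_0^\infty(\R^d)$. For $s>0$ and $f\in L^2(\R^d,d\mu^\ep)$, exactly one of its elements satisfies
\begin{equation}
\int_{\R^d}\bigl(A(\cdot/\ep)\nabla u\cdot\nabla\phi+su\overline\phi\bigr)\,d\mu^\ep=\int_{\R^d}f\overline\phi\,d\mu^\ep\qquad\forall\phi\in C_0^\infty(\R^d).
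\label{problem}
\end{equation}
The formula $u=(\cA^\ep+s)^{-1}f$ defines a non-negative self-adjoint operator $\cA^\ep$, see \cite[Section 1]{CD}.

Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(Q):=L^2(Q,d\mu)$; the latter symbol also denotes operator norms. Integrals over $Q$ are taken with respect to $\mu$, and $\langle v\rangle:=\int_Qv$. All inner products, including the dot product in $\C^d$, are linear in the first factor. We write $P[\psi]$ for the orthogonal projection onto $\C\psi$ and $\be_j$ for the coordinate vectors, and we set $e_\vk(y):=\exp(\ii\vk\cdot y)$, $Q':=[-\pi,\pi]^d$.

\section{Quasiperiodic functions and their gradients}
\label{spaces}

In this section and the next, $\mu$ is arbitrary.

\begin{definition}
For $\vk\in\R^d$, the space $H^1_\vk$ is the closure in $L^2(Q)\oplus[L^2(Q)]^d$ of the pairs $(w,\nabla w)$, where $w$ is smooth and $w(y+n)=e^{\ii\vk\cdot n}w(y)$ for $n\in\Z^d$. We put $H^1_\#:=H^1_0$.
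\end{definition}

Elements of $H^1_\vk$ are extended quasiperiodically to $\R^d$, and the space depends only on $\vk$ modulo $2\pi\Z^d$. A function may have several gradients, so $w\in H^1_\vk$ always stands for a pair. Put $a(u,w):=\int_QA\nabla u\cdot\nabla w$ and $a[w]:=a(w,w)$. The problem of finding $u\in H^1_\vk$ with
\begin{equation}
\ep^{-2}a(u,w)+(u,w)=(F,w)\qquad\forall w\in H^1_\vk
\label{fibre}
\end{equation}
defines a non-negative self-adjoint operator $\cA_\vk$ in $L^2(Q)$, through $u=R^\ep_\vk F$, $R^\ep_\vk:=(\ep^{-2}\cA_\vk+I)^{-1}$. A function $u\in{\rm dom}\,\cA_\vk$ is always given the gradient for which $a(u,w)=(\cA_\vk u,w)$. Taking for $u$ spectral truncations of $w$, one finds $a[w]\ge\|\cA_\vk^{1/2}w\|^2$ for all $w\in H^1_\vk$. Hence
\[
\lambda(\vk):=\min\sigma(\cA_\vk)=\inf\bigl\{a[w]:w\in H^1_\vk,\ \|w\|=1\bigr\},\qquad\ker\cA_\vk=\bigl\{h:(h,0)\in H^1_\vk\bigr\}.
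\]

The map $(v,\nabla v)\mapsto\bigl(e_\vk v,e_\vk(\nabla v+\ii\vk v)\bigr)$ is an isomorphism of $H^1_\#$ onto $H^1_\vk$. It turns the left-hand side of (\ref{fibre}) into a coercive form on $H^1_\#$ that is polynomial in $\vk$. Therefore $\widetilde R^\ep_\vk:=\overline{e_\vk}R^\ep_\vk e_\vk$ is real-analytic in $\vk$ in the operator norm, and $\lambda$ is continuous. Complex conjugation shows that $\lambda$ is even. The function denoted by $u^\ep_\theta$ in \cite{CD} is $\widetilde R^\ep_{\ep\theta}F$.

\begin{lemma}
\label{calculus}
(i) If $v\in H^1_\#$ is real and $G\in C^\infty(\R;\C)$ has a bounded derivative, then $\bigl(G(v),G'(v)\nabla v\bigr)\in H^1_\#$.

(ii) If $h\in\ker\cA_k$ is bounded and $w\in H^1_\vk$, then $(hw,h\nabla w)\in H^1_{\vk+k}$.

(iii) Let $U=(u_1,\dots,u_p)\in[H^1_\vk]^p$. Let $\Phi:\C^p\to\R^m$ be $L$-Lipschitz, with $\Phi(e^{\ii\vk\cdot n}z)=\Phi(z)$ for $n\in\Z^d$. Then the functions $\Phi_i(U)$ belong to $H^1_\#$, with gradients such that $\sum_ia[\Phi_i(U)]\le L^2\sum_la[u_l]$.
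\end{lemma}

\begin{proof}
For (i), approximate $v$ by real smooth functions that also converge $\mu$-a.e., and use dominated convergence. Claim (ii) follows for smooth $w$ by approximating $(h,0)$, and then for all $w$ because $h$ is bounded.

For (iii), convolve $\Phi$ with radial mollifiers. The resulting maps $\Phi^{(j)}$ are smooth, $L$-Lipschitz and invariant, and they converge to $\Phi$ uniformly. If $U^{(j)}$ are smooth approximations of $U$, then $\Phi^{(j)}(U^{(j)})$ are smooth and periodic and converge to $\Phi(U)$ in $L^2(Q)$. Differentiation along the columns of $A^{1/2}$ gives the required inequality for them. It remains to pass to a weak limit of their gradients.
\end{proof}

Let $\cV$ be the closure in $[L^2(Q)]^d$ of the gradients of smooth periodic functions. For $\xi\in\R^d$ let $\omega_\xi$ be the unique element of $\xi+\cV$ with $A\omega_\xi\perp\cV$. It is real and linear in $\xi$. The homogenised matrix is the symmetric matrix given by
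\begin{equation}
q(\xi):=A^{\rm hom}\xi\cdot\xi:=\int_QA\omega_\xi\cdot\omega_\xi=\int_QA\omega_\xi\cdot\xi.
\label{q}
\end{equation}

\section{Floquet decomposition}

The Floquet transform
\[
(\cF_\ep f)(\vk,y):=\ep^{d/2}\sum_{n\in\Z^d}f(\ep y+\ep n)e^{-\ii\vk\cdot n},\qquad
f(x)=\frac{\ep^{-d/2}}{(2\pi)^d}\int_{Q'}(\cF_\ep f)(\vk,x/\ep)\,d\vk,
\]
is a Fourier series with coefficients in $L^2(Q)$. It is therefore unitary from $L^2(\R^d,d\mu^\ep)$ onto $L^2(Q';L^2(Q))$, where $Q'$ carries the normalised Lebesgue measure. We recall the following fact, {\it cf.} \cite{ZP_Bloch}, \cite[Proposition 3.1]{CD}.

\begin{proposition}
\label{Floquet}
The map $(u,\nabla u)\mapsto(\cF_\ep u,\ep\cF_\ep\nabla u)$ takes $H^1(\R^d,d\mu^\ep)$ onto $\int^\oplus_{Q'}H^1_\vk$. Consequently, $\cF_\ep(\cA^\ep+s)^{-1}\cF_\ep^{-1}$ is the direct integral of the operators $(\ep^{-2}\cA_\vk+s)^{-1}$.
\end{proposition}

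\begin{proof}
By scaling, we may take $\ep=1$. The image is closed, and it lies in the direct integral because the image of $C_0^\infty$ does. Let $U$ be a section orthogonal to the image. Testing with the integer translates of $\phi\in C_0^\infty$ shows that $U(\vk)\perp(\cF_1\phi)(\vk)$ in $H^1_\vk$ for a.e.\ $\vk$.

Take $\phi=\zeta e_\eta$, where $\zeta\in C_0^\infty$, $\sum_n\zeta(\cdot+n)=1$ and $\eta\in{\mathbb Q}^d$. By continuity, for a.e.\ $\vk$ the orthogonality holds for all $\eta\in\R^d$. If $\eta\in\vk+2\pi\Z^d$, then $(\cF_1\phi)(\vk)=e_\eta$, and these functions are total in $H^1_\vk$. Thus $U=0$. The second claim follows by comparing (\ref{problem}) with (\ref{fibre}).
\end{proof}

\section{Asymptotic approximation of the resolvent}

Our only hypothesis concerns periodic functions.

\begin{assumption}
\label{ass}
There is $\gamma>0$ such that
\begin{equation}
\gamma\bigl\|v-\langle v\rangle\bigr\|^2\le a[v]\qquad\forall v\in H^1_\#.
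\label{P}
\end{equation}
\end{assumption}

Whether it holds does not depend on $A$. We denote by $\gamma$ the largest such constant.\footnote{If $\mu$ consists of one atom per cell, then $\gamma=\infty$ and all the errors below vanish. We disregard this case.} Under (\ref{P}), every element of $\cV$ is the gradient of a unique function with zero mean. Hence $\omega_\xi=\xi+\nabla N_\xi$, where $N_\xi=\xi\cdot N$ and $N\in[H^1_\#]^d$ is the real corrector with $\langle N\rangle=0$. Since $q(\xi)+a[N_\xi]=\int_QA\xi\cdot\xi$, we have
\begin{equation}
q(\xi)\le\Lambda|\xi|^2,\qquad\|N_\xi\|^2\le\gamma^{-1}\Lambda|\xi|^2.
\label{N_bound}
\end{equation}
By Lemma \ref{calculus}(i), the plane wave in the harmonic coordinates $y+N(y)$ satisfies
\begin{equation}
e_\xi e^{\ii N_\xi}\in H^1_\xi,\qquad\nabla\bigl(e_\xi e^{\ii N_\xi}\bigr)=\ii\omega_\xi e_\xi e^{\ii N_\xi},\qquad\lambda(\xi)\le a\bigl[e_\xi e^{\ii N_\xi}\bigr]=q(\xi).
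\label{wave}
\end{equation}

Put $V:={\rm ran}\,A^{\rm hom}$ and $r:=\dim V$. For a lattice $\Gamma$ spanning $V$, let $\Gamma^*:=\{k\in V:k\cdot\Gamma\subset2\pi\Z\}$. Let $B$ be the Brillouin zone $\{\xi\in V:|\xi|\le|\xi-k|\ \forall k\in\Gamma^*\}$, with a Borel part of its boundary removed so that its $\Gamma^*$-translates partition $V$. If $r=0$, suprema over the empty set are zero, $|B|=1$ and $L^2(V)=\C$. The next statement is proved in Section \ref{bands}.

\begin{proposition}
\label{structure}
Under Assumption \ref{ass}, there is a subgroup $\Gamma\subset\Z^d$ spanning $V$ with the following properties.

(i) The set $K:=\{k\in\R^d:\lambda(k)=0\}$ equals $V^\perp\oplus\Gamma^*$. The character group of $K/2\pi\Z^d$ is $\Z^d/\Gamma$.

(ii) There is a Borel map $\nu:\R^d\to\Z^d/\Gamma$ such that, for each $k\in K$, the function $h_k:=\exp(\ii k\cdot\nu)$ is $k$-quasiperiodic $\mu$-a.e.\ and spans $\ker\cA_k$. Multiplication by $h_k$ is a unitary equivalence between $\cA_\vk$ and $\cA_{\vk+k}$.

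(iii) The following non-negative number is finite:
\[
D:=\sup_{\xi\in B\setminus\{0\}}\biggl(\frac1{\lambda(\xi)}-\frac1{q(\xi)}\biggr).
\]
\end{proposition}

The level sets of $\nu$ play the role of the connected components of the structure, and $\Gamma$ is their lattice of periods. Every $\vk\in\R^d$ has a unique representation $\vk=k+\xi$ with $k\in K$, $\xi\in B$. With this notation, define
\[
\psi_\vk:=h_ke_\xi e^{\ii N_\xi},\qquad m^\ep(\xi):=\bigl(1+\ep^{-2}q(\xi)\bigr)^{-1},\qquad T^\ep_\vk:=R^\ep_\vk-m^\ep(\xi)P[\psi_\vk].
\]
By (\ref{wave}) and Lemma \ref{calculus}(ii), $\psi_\vk\in H^1_\vk$ with gradient $\ii\omega_\xi\psi_\vk$. Finally, set
\[
C_*:=D+\frac4\gamma,\qquad\alpha:=\sup_{\xi\in V\setminus\{0\}}\frac{\|N_\xi\|}{\sqrt{q(\xi)}}.
\]

\begin{theorem}
\label{main}
Let Assumption \ref{ass} hold.

(i) For all $\ep>0$, $\vk\in\R^d$ and $F\in L^2(Q)$,
\begin{equation}
0\le T^\ep_\vk\le C_*\ep^2I,\qquad\ep^{-2}a[T^\ep_\vk F]+\|T^\ep_\vk F\|^2\le C_*\ep^2\|F\|^2.
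\label{main_est}
\end{equation}

(ii) The constant is optimal up to a factor of five:
\[
\liminf_{\ep\to0}\,\ep^{-2}\sup_\vk\|T^\ep_\vk\|\ge\max\{D,1/\gamma\}\ge C_*/5.
\]

(iii) If the corrector is omitted, then, as $\ep\to0$,
\begin{equation}
\sup_\vk\bigl\|R^\ep_\vk-m^\ep(\xi)P[h_ke_\xi]\bigr\|=\frac\alpha2\,\ep+O(\ep^2).
\label{first_order}
\end{equation}
For every $\ep>0$ the left-hand side is at most $\alpha\ep/2+C_*\ep^2$.
\end{theorem}

To pass to the whole space, let $\cA^{\rm hom}$ act as $-\nabla\cdot A^{\rm hom}\nabla$ on each entry of $g=(g_n)\in\ell^2(\Z^d/\Gamma;L^2(V))$. Let $S_\ep$ be the projection in $L^2(V)$ onto the functions whose Fourier transform vanishes outside $\ep^{-1}B$. Regarding functions on $V$ as functions on $\R^d$ that are constant along $V^\perp$, put
\[
(J_\ep g)(x):=\rho_\ep^{-1/2}\bigl(S_\ep g_{\nu(x/\ep)}\bigr)\bigl(x+\ep N(x/\ep)\bigr),\qquad\rho_\ep:=\ep^{d-r}(2\pi)^{-r}|B|.
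\]
Define $J^0_\ep$ in the same way, with $N$ omitted. When $\Gamma=\Z^d$, there is a single homogenised equation in $\R^d$, and $(J_\ep g)(x)=(S_\ep g)(x+\ep N(x/\ep))$.

\begin{corollary}
\label{whole}
Under Assumption \ref{ass}, the maps $J_\ep$ and $J^0_\ep$ are partial isometries into $L^2(\R^d,d\mu^\ep)$, and
\begin{equation}
0\le(\cA^\ep+s)^{-1}-J_\ep(\cA^{\rm hom}+s)^{-1}J_\ep^*\le C_*\ep^2I\qquad\forall\,\ep,s>0.
\label{whole_est}
\end{equation}
The image $z$ of any $f$ under this difference belongs to $H^1(\R^d,d\mu^\ep)$ and satisfies
\[
\int_{\R^d}\bigl(A(\cdot/\ep)\nabla z\cdot\nabla z+s|z|^2\bigr)d\mu^\ep\le C_*\ep^2\int_{\R^d}|f|^2d\mu^\ep.
\]
No constant smaller than $C_*/5$ is possible in (\ref{whole_est}). Furthermore,
\[
\bigl\|(\cA^\ep+I)^{-1}-J^0_\ep(\cA^{\rm hom}+I)^{-1}(J^0_\ep)^*\bigr\|=\frac\alpha2\,\ep+O(\ep^2).
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{whole}]
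Under the bijection $\vk=k+\xi$, the normalised measure on $\R^d/2\pi\Z^d$ is the product of the normalised Haar measure $dk$ on $K/2\pi\Z^d$ and $|B|^{-1}d\xi$. For $c\in L^2(\R^d/2\pi\Z^d)$ put
\[
g_n(x):=\frac{\rho_\ep^{1/2}\ep^{-d/2}}{|B|}\int_B\int_{K/2\pi\Z^d}c(k+\xi)\,e^{\ii k\cdot n}e^{\ii\xi\cdot x/\ep}\,dk\,d\xi,\qquad n\in\Z^d/\Gamma.
\]
By the Plancherel theorem, $c\mapsto g$ is unitary onto $\ell^2(\Z^d/\Gamma;{\rm ran}\,S_\ep)$. It identifies $\cA^{\rm hom}$ on this subspace with multiplication by $\ep^{-2}q(\xi)$. The inversion formula for $\cF_\ep$ gives
\begin{equation}
(\cF_\ep J_\ep g)(\vk,\cdot)=c(\vk)\psi_\vk,\qquad(\cF_\ep J^0_\ep g)(\vk,\cdot)=c(\vk)h_ke_\xi.
\label{J_fibre}
\end{equation}
Thus $J_\ep$ and $J_\ep^0$ are partial isometries, and $J_\ep g\in H^1(\R^d,d\mu^\ep)$ by Proposition \ref{Floquet}.

The fibres of the difference in (\ref{whole_est}) are $s^{-1}T_\vk^{\ep\sqrt s}$, so both upper bounds and the positivity follow from (\ref{main_est}). The norms in Theorem \ref{main}(ii), (iii) depend only on $\xi$, and do so continuously. Their suprema are therefore essential suprema, which proves the remaining claims.
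\end{proof}

For the Lebesgue measure and $A=I$ one has $D=0$, $\gamma=4\pi^2$ and $\sup_\vk\|T^\ep_\vk\|=\ep^2/(\pi^2+\ep^2)$. In this case $C_*=\pi^{-2}$ is the exact constant.

The cut-off $S_\ep$, which does not appear in \cite[Corollary 4.4]{CD}, cannot be dropped in general. Indeed, let $\mu$ be the normalised length on the edges of the cubic lattice in $\R^3$, and let $f\ge0$ be continuous. The Green function of $\cA^{\rm hom}+I$ has a singularity of order $|x|^{-1}$, so its convolution with $f\mu^\ep$ is infinite at each point of the edges where $f>0$.

\section{Discussion of the validity and necessity of (\ref{P})}
\label{discussion}

We call a bounded operator in $L^2(\R^d,d\mu^\ep)$ {\it locally compact} if, for every ball, its restriction to the functions supported in that ball is compact. The approximations in Corollary \ref{whole} are locally compact. Indeed, by (\ref{J_fibre}), the restrictions of $J_\ep^*$ and $(J_\ep^0)^*$ are, in terms of $c$, integral operators with bounded kernels between spaces of finite measure. The same applies to the operator with fibres $m^\ep(\vk)P[e_\vk]$ used in \cite[Theorem 4.3]{CD}.

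\begin{theorem}
\label{alternative}
Let $\mu$ be an arbitrary periodic Borel measure with $\mu(Q)=1$.

(a) Suppose that $0\notin\sigma_{\rm ess}(\cA_0)$. Then $\R^d$ has a finite partition into periodic Borel sets $Y_j$ such that each measure $\mu|_{Y_j}$, once normalised, satisfies Assumption \ref{ass}, and $\cA^\ep$ is the orthogonal sum of the corresponding operators. Hence Corollary \ref{whole}, applied to each summand, approximates $(\cA^\ep+I)^{-1}$ with error $O(\ep^2)$.

(b) Suppose that $0\in\sigma_{\rm ess}(\cA_0)$. Then $\|(\cA^\ep+I)^{-1}-M\|\ge1$ for every $\ep>0$ and every locally compact operator $M$.

(c) If $p<\dim L^2(Q)$, then no family of operators with Floquet fibres of rank at most $p$ approximates $(\cA^\ep+I)^{-1}$ with error $o(\ep^2)$.
\end{theorem}

\begin{proof}
(a) The space $Z:=\ker\cA_0$ is finite-dimensional, contains the constants and is closed under conjugation. If $v\in Z$ is real, Lemma \ref{calculus}(iii) gives $\min\{1,j(v-t)^+\}\in Z$. Letting $j\to\infty$, we get ${\bf1}_{\{v>t\}}\in Z$ for all $t$. By Lemma \ref{calculus}(ii), the periodic sets whose indicators lie in $Z$ form an algebra, which is finite modulo null sets. Let $Y_j$ be its atoms. Their indicators span $Z$.

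By Lemma \ref{calculus}(ii) again, multiplication of pairs by ${\bf1}_{Y_j}$ preserves $H^1_\vk$. So $H^1_\vk$ is the orthogonal sum of the spaces built from the measures $\mu|_{Y_j}$. The operators $\cA_\vk$ split accordingly, and so does $\cA^\ep$ by Proposition \ref{Floquet}. Zero is a simple isolated eigenvalue of each summand of $\cA_0$, which is (\ref{P}).

(b) The Cauchy--Schwarz inequality for the form in (\ref{problem}) gives, for $0\ne f\in H^1(\R^d,d\mu^\ep)$,
\begin{equation}
\frac{\|(\cA^\ep+I)^{-1}f\|}{\|f\|}\ge\frac{\|f\|^2}{\|f\|^2+\Lambda\|\nabla f\|^2},
\label{CS}
\end{equation}
where the norms are those of $L^2(\R^d,d\mu^\ep)$. Take a Weyl sequence $v_j\in H^1_\#$, normalised in $L^2(Q)$, with $v_j\rightharpoonup0$ and $a[v_j]\to0$. For $L\in{\mathbb N}$, let $\zeta$ be a smooth cut-off function equal to one on $[0,L]^d$ and supported in $[-1,L+1]^d$, with gradient bounded independently of $L$.

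The functions $f_j:=(\zeta v_j)(\cdot/\ep)$ are supported in a fixed ball and tend to zero weakly, so $Mf_j\to0$. Also, $\|f_j\|^2\ge\ep^dL^d$ and $\limsup_j\|\nabla f_j\|^2\le C\ep^{d-2}L^{d-1}$. By (\ref{CS}), the norm in question is at least $(1+C\Lambda\ep^{-2}L^{-1})^{-1}$. Now let $L\to\infty$.

(c) Choose a $(p+1)$-dimensional space $X$ of smooth periodic functions on which $\|\cdot\|$ is a norm. Then $a[w]\le C\|w\|^2$ on $e_\vk X$, uniformly in $\vk\in Q'$. A fibre of rank at most $p$ annihilates some unit vector $w\in e_\vk X$. As in (\ref{CS}), $\|R^\ep_\vk w\|\ge\ep^2/(C+\ep^2)$.
\end{proof}

For an ergodic measure, meaning that $\ker\cA_0=\C$, Assumption \ref{ass} is thus necessary and sufficient for norm approximation by locally compact operators. If $\dim\ker\cA_0=\infty$, part (b) does not exclude approximations with infinitely many macroscopic unknowns per cell. We do not study those.

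Case (a) occurs whenever the map $H^1_\#\to L^2(Q)$ is compact, a property inherited by finite sums of measures. By the Rellich theorem, it therefore covers every periodic structure made of finitely many simplices per cell, each carrying its Hausdorff measure. Their dimensions, directions and intersections are arbitrary.

For separated balls, one per cell, $\Gamma=\{0\}$. For the diagonal lines $y_1-y_2\in\Z$ in the plane, $\Gamma=\Z(1,1)$. For a third example, take the edges of the cubic lattice in $\R^3$ together with their translate by $(\frac12,\frac12,\frac12)$, and apply a linear map that turns the body-centred lattice into $\Z^3$. The two networks are disjoint, but on the torus they form one connected graph. Here $A^{\rm hom}>0$ and $\Gamma$ has index two, so there are two homogenised equations. All three examples satisfy (\ref{P}), while the estimate of \cite{CD} fails for each of them by Theorem \ref{constants}.

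\section{Estimates for the first two Floquet bands}
\label{bands}

Assumption \ref{ass} is in force in this section and the next. The following proof combines the Hopf map with a balancing argument in the manner of Hersch \cite{Hersch}. The balancing is achieved by the choice of basis due to Lewis \cite{Lewis}. Bounds on the second magnetic eigenvalue under curvature hypotheses can be found in \cite{ELMP}.

\begin{theorem}
\label{quarter}
For every $\vk$, the spectral subspace of $\cA_\vk$ for the interval $[0,\gamma/4)$ has dimension at most one. The factor $1/4$ is best possible.
\end{theorem}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Define $\Phi:\C^2\to\R^3$ by $\Phi_i(z):=|z|^{-1}\sigma_iz\cdot z$ and $\Phi(0):=0$. This map is invariant under multiplication of $z$ by unimodular numbers. For non-zero $z,z'$ and $t:=|z\cdot z'|/(|z||z'|)$, one has $\Phi(z)\cdot\Phi(z')=|z||z'|(2t^2-1)$. Hence $|\Phi(z)|=|z|$ and
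\begin{align*}
|\Phi(z)-\Phi(z')|^2&=(|z|-|z'|)^2+4|z||z'|(1-t^2)\\
&\le4\bigl\{(|z|-|z'|)^2+2|z||z'|(1-t)\bigr\}\le4|z-z'|^2.
\end{align*}

Suppose that the spectral subspace contains linearly independent functions $u_1,u_2$, and put $U:=(u_1,u_2)^\top$. The map $G\mapsto\int_Q|GU|$ is a norm on complex $2\times2$ matrices, so it attains its minimum on the closed set $\{\det G=1\}$. After a change of basis in the span of $u_1,u_2$, we may assume that the minimum is at $G=I$. Since $\det e^{\tau\sigma_i}=1$, dominated convergence yields
\[
0=\frac{d}{d\tau}\bigg|_{\tau=0}\int_Q\bigl|e^{\tau\sigma_i}U\bigr|=\int_Q\Phi_i(U),\qquad i=1,2,3.
\]
We apply (\ref{P}) to the periodic functions $\Phi_i(U)$ and use Lemma \ref{calculus}(iii):
\[
\gamma\|U\|^2=\gamma\|\Phi(U)\|^2\le4\bigl(a[u_1]+a[u_2]\bigr)<\gamma\|U\|^2.
\]
This is a contradiction. For the Laplacian with the Lebesgue measure, $\pi^2=\gamma/4$ is a double eigenvalue at $\vk=\pi\be_1$.
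\end{proof}

The next expansion is standard for the Lebesgue measure, {\it cf.} \cite{BS06}, \cite{ZP_survey}.

\begin{lemma}
\label{quartic}
One has $0\le q(\xi)-\lambda(\xi)=O(|\xi|^4)$ as $\xi\to0$ in $\R^d$.
\end{lemma}

\begin{proof}
The lower bound is in (\ref{wave}). Suppose that $q=q(\xi)>0$. Let $w=e_\xi v\in H^1_\xi$ with $\|w\|=1$, and put $\ell:=\Lambda^{1/2}|\xi|$, $\beta:=a[w]^{1/2}$. By (\ref{P}), $\|v-\langle v\rangle\|\le\gamma^{-1/2}(\beta+\ell)$. Since $A\omega_\xi\perp\nabla v$,
\[
\biggl|\int_Q(A\omega_\xi\cdot\xi)\,\overline v\biggr|=\biggl|\int_QA\omega_\xi\cdot(\nabla v+\ii\xi v)\biggr|\le\sqrt q\,\beta.
\]
The function $A\omega_\xi\cdot\xi$ has mean $q$ and norm at most $\ell\sqrt q$. Therefore $\sqrt q\,|\langle v\rangle|\le\beta+\ell\|v-\langle v\rangle\|$. Using $1\le|\langle v\rangle|+\|v-\langle v\rangle\|$ and $\sqrt q\le\ell$, we obtain
\[
\sqrt q\le\beta+2\ell\gamma^{-1/2}(\beta+\ell).
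\]
Minimising over $w$ and recalling that $\lambda(\xi)\le\ell^2$ gives $\sqrt q\le\sqrt{\lambda(\xi)}+4\gamma^{-1/2}\ell^2$, which also holds if $q=0$. Thus $q-\lambda=O(|\xi|^3)$.

By (\ref{P}), the top of the spectrum of $\widetilde R^1_0$ is a simple isolated eigenvalue. The corresponding Riesz projection of $\widetilde R^1_\xi$ is analytic for small $\xi$, and hence so is the eigenvalue $(1+\lambda(\xi))^{-1}$. The function $q-\lambda$ is therefore analytic near zero. Being even, it has no cubic term.
\end{proof}

The use of the group $K$ below is familiar from local limit theorems \cite{GH}. For smooth degenerate diffusions, Hairer and Pardoux \cite{HP} showed by other means that the range of the effective matrix is spanned by a subgroup of $\Z^d$.

\begin{proof}[Proof of Proposition \ref{structure}]
Let $k\in K$. By Theorem \ref{quarter}, zero is a simple eigenvalue of $\cA_k$. If $h$ is a normalised eigenfunction, Lemma \ref{calculus}(iii) gives $|h|\in\ker\cA_0$, so $|h|=1$. Lemma \ref{calculus}(ii), applied to $h$ and $\overline h$, shows that multiplication by $h$ maps $H^1_\vk$ onto $H^1_{\vk+k}$ and preserves both $a$ and the $L^2$-norm. In particular, $\lambda(\vk+k)=\lambda(\vk)$. Hence $K$ is a closed group containing $2\pi\Z^d$.

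(i) Since $\lambda\le q$, we have $V^\perp\subset K$, and so $K=V^\perp\oplus(K\cap V)$. By Lemma \ref{quartic},
\begin{equation}
\lambda(\xi)\ge q(\xi)/2\ge c|\xi|^2,\quad c>0,\qquad\text{for small }\xi\in V.
\label{lower}
\end{equation}
Thus $K\cap V$ is discrete. It spans $V$, because it contains the projection of $2\pi\Z^d$ onto $V$. Therefore $K\cap V=\Gamma^*$, where $\Gamma:=\{n\in\R^d:n\cdot K\subset2\pi\Z\}$ is a lattice spanning $V$. As $2\pi\Z^d\subset K$, we have $\Gamma\subset\Z^d$. By definition $\Gamma$ is the annihilator of the closed subgroup $K/2\pi\Z^d$ of the torus, so the character group of this subgroup is $\Z^d/\Gamma$.

(ii) Let $k_1,\dots,k_r$ be a basis of $\Gamma^*$. Choose Borel functions $\chi_l\in\ker\cA_{k_l}$ that are unimodular and $k_l$-quasiperiodic everywhere, and a periodic Borel representative of $N$. For $k=\eta+\sum_lj_lk_l$, with $\eta\in V^\perp$ and $j_l\in\Z$, put
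\[
\widetilde h_k(y):=e^{\ii\eta\cdot(y+N(y))}\prod_l\chi_l(y)^{j_l}.
\]
Since $\omega_\eta=0$, it follows from (\ref{wave}) and Lemma \ref{calculus}(ii) that $\widetilde h_k\in\ker\cA_k$. In particular, the $d$ functions $\widetilde h_{2\pi\be_j}$ are constant on a periodic Borel set $Y$ of full measure. Fix $y_0\in Y$. For each $y\in Y$, the map $k\mapsto\widetilde h_k(y)/\widetilde h_k(y_0)$ is a continuous character of $K$ that is trivial on $2\pi\Z^d$. By (i), it equals $\exp(\ii k\cdot\nu(y))$ for a unique $\nu(y)\in\Z^d/\Gamma$. We put $\nu:=0$ outside $Y$. The map $\nu$ is Borel, since it is determined by a countable dense set of values of $k$.

(iii) Near zero, $(q-\lambda)/(q\lambda)$ is bounded by Lemma \ref{quartic} and (\ref{lower}). On the rest of the compact set $\overline B$, the function $\lambda$ is continuous and positive, because $\overline B\cap K=\{0\}$.
\end{proof}

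\section{Conclusion of the proof of Theorem \ref{main}}

Fix $\ep$ and $\vk=k+\xi$. Write $R$, $T$, $\psi$, $m$ for $R^\ep_\vk$, $T^\ep_\vk$, $\psi_\vk$, $m^\ep(\xi)$, and let $b$ be the form on the left-hand side of (\ref{fibre}).

\medskip
{\it Part (i).} Since $\|\psi\|=1$ and $a[\psi]=q(\xi)$, we have $b(\psi,\psi)=1/m$. For $z:=TF=RF-m(F,\psi)\psi$ this gives $b(z,\psi)=0$. In other words, $mP[\psi]F$ is the Galerkin approximation of $RF$. It follows that
\begin{equation}
(F,TF)=b(RF,z)=b(z,z).
\label{Galerkin}
\end{equation}
Thus $T\ge0$, and the second estimate in (\ref{main_est}) follows from the first.

Put $\delta:=4\ep^2/\gamma$. If $\lambda(\vk)\ge\gamma/4$, then $T\le R\le\delta I$. Otherwise, by Theorem \ref{quarter}, $\lambda(\vk)=\lambda(\xi)$ is a simple eigenvalue, with eigenfunction $\varphi$, and the rest of the spectrum of $\cA_\vk$ lies in $[\gamma/4,\infty)$. With $m_1:=(1+\ep^{-2}\lambda(\xi))^{-1}\ge m$, we get
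\[
0\le T\le S:=m_1P[\varphi]+\delta\bigl(I-P[\varphi]\bigr)-mP[\psi].
\]
The span of $\varphi$ and $\psi$ reduces $S$. On its orthogonal complement, $S=\delta I$. On the span itself, $S$ is non-negative and has trace at most $m_1+\delta-m$. Therefore $\|T\|\le m_1-m+\delta$. Finally, $m_1=m$ if $\xi=0$, and otherwise
\begin{equation}
m_1-m=\ep^2\,\frac{q(\xi)-\lambda(\xi)}{(q(\xi)+\ep^2)(\lambda(\xi)+\ep^2)}\le D\ep^2.
\label{mm}
\end{equation}

\medskip
{\it Part (ii).} At $\vk=0$ we have $T=R^\ep_0-P[1]$, whose norm is $\ep^2/(\gamma+\ep^2)$. At $\vk=\xi\in B\setminus\{0\}$ we have $\|T\|\ge\|R\|-m=m_1-m$. By (\ref{mm}), $\ep^{-2}(m_1-m)\to1/\lambda(\xi)-1/q(\xi)$ as $\ep\to0$.

\medskip
{\it Part (iii).} For unit vectors $\psi,\psi'$ one has $\|P[\psi]-P[\psi']\|^2=1-|(\psi,\psi')|^2$. Hence
\[
\Delta(\xi):=\bigl\|P[\psi]-P[h_ke_\xi]\bigr\|=\bigl\|e^{\ii N_\xi}-\langle e^{\ii N_\xi}\rangle\bigr\|\le\|e^{\ii N_\xi}-1\|\le\|N_\xi\|.
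\]
By part (i), the left-hand side of (\ref{first_order}) differs from $\sup_Bm^\ep\Delta$ by at most $C_*\ep^2$. Maximising along rays gives
\begin{equation}
\sup_{\xi\in B}m^\ep(\xi)\|N_\xi\|\le\alpha\ep/2,
\label{rays}
\end{equation}
with equality as soon as $B$ contains $\{\xi\in V:q(\xi)=\ep^2\}$. This proves the upper bound for all $\ep$.

For the lower bound we have to allow for an unbounded corrector. Put $v:=e^{\ii N_\xi}-1-\ii N_\xi$ and $G(t):=2t-2\sin t$, so that $G'(t)=|e^{\ii t}-1|^2\le t^2$. By Lemma \ref{calculus}(i) and the relation $A\omega_\xi\perp\nabla G(N_\xi)$,
\[
a[v]=\int_QG'(N_\xi)A\nabla N_\xi\cdot\nabla N_\xi=-\int_QG'(N_\xi)A\xi\cdot\nabla N_\xi\le\Lambda^{1/2}|\xi|\,\|N_\xi\|\,a[v]^{1/2}.
\]
Together with (\ref{P}) and (\ref{N_bound}), this yields $\|v-\langle v\rangle\|\le\gamma^{-1}\Lambda|\xi|^2$. Hence $\Delta(\xi)\ge\|N_\xi\|-\gamma^{-1}\Lambda|\xi|^2$. Since $m^\ep(\xi)|\xi|^2\le C\ep^2$ on $V$, the case of equality in (\ref{rays}) gives (\ref{first_order}). \qed

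\section{Range of validity of the approximation by constants}

We now return to an arbitrary $\mu$ and consider the errors
\[
E_F(\ep):=\sup_{\vk\in Q'}\bigl\|\widetilde R^\ep_\vk F-m^\ep(\vk)\langle F\rangle\bigr\|,\qquad E(\ep):=\sup_{\|F\|\le1}E_F(\ep),
\]
where $m^\ep(\vk)=(1+\ep^{-2}q(\vk))^{-1}$ and $q$ is given by (\ref{q}). Theorem 4.3 of \cite{CD} states that $E(\ep)\le C\ep$ under the hypothesis
\begin{equation}
\bigl\|v-\langle v\rangle\bigr\|\le C_{\rm P}\|\nabla w\|\qquad\forall\,\vk\in Q',\ \ w=e_\vk v\in H^1_\vk.
\label{uniform}
\end{equation}
(By continuity, it is immaterial whether $Q'$ is closed or half-open.) Let $W$ be the span of those $\be_j$ for which $\exp(2\pi\ii y_j)$ is constant $\mu$-a.e. Consider the condition
\begin{equation}
\ker\cA_0=\C,\qquad\ker\cA_\vk=\{0\}\quad\forall\vk\in Q'\setminus W.
\label{connected}
\end{equation}
Unless $\mu$ is carried by the integer translates of a hyperplane $y_j={\rm const}$, we have $W=\{0\}$. In that case (\ref{connected}) expresses connectedness: quasiperiodic functions with zero gradient are constant.

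\begin{theorem}
\label{constants}
(i) The following are equivalent:
\begin{itemize}
\item[(1)] $\liminf_{\ep\to0}E(\ep)=0$;
\item[(2)] the inequality (\ref{uniform}) holds;
\item[(3)] both (\ref{P}) and (\ref{connected}) hold.
\end{itemize}
In this case $E(\ep)=\alpha\ep/2+O(\ep^2)$.

(ii) One has $E_F(\ep)\to0$ for every $F\in L^2(Q)$ if and only if (\ref{connected}) holds and $q$ is positive definite on $W^\perp$.

(iii) Let $d\ge2$, $A=I$, and let $0<\tau(\ep)\to0$ as $\ep\to0$. There is a measure with a bounded positive density that satisfies the conditions in (ii), falls under Theorem \ref{alternative}(b), and has $\limsup_{\ep\to0}E_1(\ep)/\tau(\ep)=\infty$.
\end{theorem}

\begin{proof}
Consider the linear space $W_0:=\{k\in\R^d:(0,k)\in H^1_\#\}$. We have $e_k\in\ker\cA_k$ if and only if $k\in W_0$. If $y_j\in t+\Z$ holds $\mu$-a.e., the function $\sin2\pi(y_j-t)$ shows that $\be_j\in W_0$. Thus $W\subset W_0$, and by Lemma \ref{calculus}(ii) and (\ref{q}),
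\begin{equation}
\widetilde R^\ep_{\vk+\eta}=\widetilde R^\ep_\vk,\qquad q(\vk+\eta)=q(\vk)\qquad\forall\eta\in W.
\label{flat}
\end{equation}

We claim that (\ref{connected}) follows from the condition
\begin{equation}
\ker\cA_k\subset\C e_k\qquad\forall k\in Q'.
\label{star}
\end{equation}
Let $0\ne k\in W_0$, scaled so that $k\in Q'$ and $k_j=\pi$ for some $j$. Then $k':=k-2\pi\be_j$ lies in $Q'$, and $\cA_{k'}=\cA_k$ has a non-trivial kernel. By (\ref{star}), $k'\in W_0$, whence $\be_j\in W_0$. Repeating the argument with $k-\pi\be_j$, we find that $W_0$ is spanned by coordinate vectors. If $\be_j\in W_0$, then $e_{2\pi\be_j}\in\ker\cA_0=\C$, so $\be_j\in W$. Thus $W_0=W$, and the claim follows.

If $k\in Q'$ and $e_kF\in\ker\cA_k$, then $\widetilde R^\ep_kF=F$, so $\|F-\langle F\rangle\|\le E_F(\ep)$ for all $\ep$. Hence (\ref{star}) holds whenever $\liminf_{\ep\to0}E_F(\ep)=0$ for every $F$.

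\medskip
(i) Condition (1) implies (\ref{star}), as we have just seen. It also implies that $\|R^\ep_0-P[1]\|<1$ for some $\ep$, which gives (\ref{P}). Condition (2) implies (\ref{P}) and (\ref{star}) directly. So each of them implies (3).

Assume (3). Then $K=W+2\pi\Z^d$ and $V=W^\perp$, and we may take $B=[-\pi,\pi)^d\cap V$. For $\vk=k+\xi\in[-\pi,\pi)^d$ we have $k\in W$, so that $P[h_ke_\xi]=P[e_\vk]$ and $q(\xi)=q(\vk)$. Thus $E(\ep)$ is the left-hand side of (\ref{first_order}), which proves (1) and the asymptotics.

Next, let $w=e_\vk v\in H^1_\vk$. As $k\in W_0$, the field $\overline{e_\vk}\nabla w-\ii\xi v$ is a gradient of $v$ in $H^1_\#$. By (\ref{lower}) and the positivity of $\lambda$ on $\overline B\setminus\{0\}$, we have $|\xi|\,\|w\|\le C\|\nabla w\|$. Now (\ref{P}) gives (2).

\medskip
(ii) The necessity of (\ref{connected}) was shown above. If $k\in Q'$, $q(k)=0$ and $E_1(\ep)\to0$, then $R^\ep_ke_k\to e_k$. Since $R^\ep_k$ converges strongly to the projection onto $\ker\cA_k$, condition (\ref{connected}) gives $k\in W$. So $q$ is positive definite on $W^\perp$.

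For the converse, take any $\ep_n\to0$ and $\vk_n\in Q'$. By (\ref{flat}), we may assume that $\vk_n\in W^\perp$. Put
\[
\theta_n:=\vk_n/\ep_n,\qquad v_n:=\widetilde R^{\ep_n}_{\vk_n}F,\qquad g_n:=\ep_n^{-1}\nabla v_n+\ii\theta_nv_n.
\]
It suffices to prove that $v_n-(1+q(\theta_n))^{-1}\langle F\rangle\to0$ along a subsequence. For all $\phi\in H^1_\#$,
\begin{equation}
\int_QAg_n\cdot\bigl(\ep_n^{-1}\nabla\phi+\ii\theta_n\phi\bigr)+(v_n,\phi)=(F,\phi),
\label{weak}
\end{equation}
and in particular
\begin{equation}
\int_QAg_n\cdot g_n+\|v_n\|^2=(F,v_n).
\label{energy}
\end{equation}
Along a subsequence, $\vk_n\to\vk$, $v_n\rightharpoonup v$ and $g_n\rightharpoonup g$. Then $\nabla v_n\rightharpoonup-\ii\vk v$, so $e_\vk v\in\ker\cA_\vk$. By (\ref{connected}), $v$ is a constant.

Suppose that $|\theta_n|\to\infty$ and $\theta_n/|\theta_n|\to\xi\in W^\perp$. Since $g_n-\ii\theta_nv_n\in\cV$, we have $\int_QAg_n\cdot\omega_\xi=\ii\int_Qv_nA\theta_n\cdot\omega_\xi$. Dividing by $|\theta_n|$ and passing to the limit gives $vq(\xi)=0$. So $v=0$, and $v_n\to0$ strongly by (\ref{energy}). As $q(\theta_n)\to\infty$, this is the required convergence.

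Otherwise we may assume that $\theta_n\to\theta$. Then $g\in\ii v\theta+\cV$, and (\ref{weak}) multiplied by $\ep_n$ gives $Ag\perp\cV$. Hence $g=\ii v\omega_\theta$. Taking $\phi=1$ in (\ref{weak}), we find $(1+q(\theta))v=\langle F\rangle$. By (\ref{energy}),
\[
\limsup_n\|v_n\|^2\le\langle F\rangle\overline v-q(\theta)|v|^2=|v|^2,
\]
so $v_n\to v$ strongly.

\medskip
(iii) Take disjoint closed balls $\{|y-y_j|\le2r_j\}$ whose centres converge to a point $y_\infty$, all lying in one closed ball $\Omega\subset(0,1)^d$. Choose $\ep_j\in(0,1)$ with $\ep_j\to0$ and $\tau(\ep_j)\le r_j^{d/2}/j$. Up to normalisation, let the density of $\mu$ equal $\ep_j^2r_j^{d+3}$ on the shell $\{r_j<|y-y_j|<2r_j\}$, and one elsewhere in $Q$.

The density is locally bounded below on the connected set $\R^d\setminus(y_\infty+\Z^d)$, which gives (\ref{connected}). Integration along the lines parallel to the axes that miss $\Omega+\Z^d$ shows that $q$ is positive definite.

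Let $0\le w_j\le1$ be a smooth cut-off function equal to one on $\{|y-y_j|\le r_j\}$ and supported in $\{|y-y_j|<2r_j\}$, with $|\nabla w_j|\le C/r_j$. It extends to an element of every space $H^1_\vk$. With positive constants independent of $j$,
\[
cr_j^d\le\|w_j\|^2\le Cr_j^d,\qquad a[w_j]\le C\ep_j^2r_j^{2d+1}.
\]
The supports are disjoint, so $0\in\sigma_{\rm ess}(\cA_0)$. Now put $\vk:=\ep_j\be_1$ and $u:=R^{\ep_j}_\vk e_\vk$. By (\ref{fibre}), $a[u]\le\ep_j^2$ and
\[
|(u-e_\vk,w_j)|=\ep_j^{-2}|a(u,w_j)|\le Cr_j^{d+1/2}.
\]
On the other hand, $|(e_\vk,w_j)|\ge cr_j^d$, and $m:=m^{\ep_j}(\vk)=(1+q(\be_1))^{-1}<1$ does not depend on $j$. For large $j$ it follows that
\[
E_1(\ep_j)\ge\frac{|(u-me_\vk,w_j)|}{\|w_j\|}\ge c'r_j^{d/2}\ge c'j\,\tau(\ep_j),\qquad c'>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
Allaire, G., and Brizzi, R., 2005. A multiscale finite element method for numerical homogenization. {\it Multiscale Model. Simul.} {\bf 4}(3), 790--812.

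\bibitem{BS04}
Birman, M. Sh., and Suslina, T. A., 2004. Second order periodic differential operators. Threshold properties and homogenization. {\it St. Petersburg Math. J.} {\bf 15}(5), 639--714.

\bibitem{BS06}
Birman, M. Sh., and Suslina, T. A., 2006. Homogenization with corrector term for periodic elliptic differential operators. {\it St. Petersburg Math. J.} {\bf 17}(6), 897--973.

\bibitem{CPP}
Cardone, G., Pastukhova, S. E., and Perugia, C., 2013. Estimates in homogenization of degenerate elliptic equations by spectral method. {\it Asymptot. Anal.} {\bf 81}, 189--209.

\bibitem{CD}
Cherednichenko, K., and D'Onofrio, S., 2018. Operator-norm convergence estimates for elliptic homogenisation problems on periodic singular structures. {\it arXiv:1801.02097}.

\bibitem{CD_Maxwell}
Cherednichenko, K., and D'Onofrio, S., 2018. Operator-norm homogenisation estimates for the system of Maxwell equations on periodic singular structures. {\it arXiv:1811.08980}.

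\bibitem{CKS}
Cooper, S., Kamotski, I. V., and Smyshlyaev, V. P., 2023. Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems. {\it arXiv:2307.13151}.

\bibitem{ELMP}
Egidi, M., Liu, S., M\"unch, F., and Peyerimhoff, N., 2016. Ricci curvature and eigenvalue estimates for the magnetic Laplacian on manifolds. {\it arXiv:1608.01955}.

\bibitem{GH}
Guivarc'h, Y., and Hardy, J., 1988. Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 24}(1), 73--98.

\bibitem{HP}
Hairer, M., and Pardoux, E., 2008. Homogenization of periodic linear degenerate PDEs. {\it J. Funct. Anal.} {\bf 255}(9), 2462--2487.

\bibitem{Hersch}
Hersch, J., 1970. Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 270}, 1645--1648.

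\bibitem{Kozlov}
Kozlov, S. M., 1985. The method of averaging and walks in inhomogeneous environments. {\it Russian Math. Surveys} {\bf 40}(2), 73--145.

\bibitem{Lewis}
Lewis, D. R., 1978. Finite dimensional subspaces of $L_p$. {\it Studia Math.} {\bf 63}(2), 207--212.

\bibitem{Zhikov2000}
Zhikov, V. V., 2000. On an extension of the method of two-scale convergence and its applications. {\it Sb. Math.} {\bf 191}(7), 973--1014.

\bibitem{ZP08}
Zhikov, V. V., and Pastukhova, S. E., 2008. Homogenization of degenerate elliptic equations. (Russian) {\it Sibirsk. Mat. Zh.} {\bf 49}(1), 101--124.

\bibitem{ZP_Bloch}
Zhikov, V. V., and Pastukhova, S. E., 2016. Bloch principle for elliptic differential operators with periodic coefficients. {\it Russ. J. Math. Phys.} {\bf 23}(2), 257--277.

\bibitem{ZP_survey}
Zhikov, V. V., and Pastukhova, S. E., 2016. Operator estimates in homogenization theory. {\it Russian Math. Surveys} {\bf 71}(3), 417--511.

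\end{thebibliography}
\end{document}
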